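\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The maximal Riesz transform on an arbitrary manifold]{Control of the maximal Riesz transform by the Riesz transform on an arbitrary complete manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

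\begin{abstract}
We show that on every complete Riemannian manifold the maximal truncation of the Riesz transform $(-\Delta)^{-1/2}\dv$ is controlled in $L^p$, $p\geqslant 2$, by the Riesz transform itself, with constant $p/(p-1)$. The truncations follow the level sets of the kernel of $(-\Delta)^{-1/2}$, which in $\R^d$ are balls. No assumption is made on the dimension, the curvature, the volume growth or the heat kernel. The result comes from a maximal inequality for symmetric sub-Markovian semigroups, in which both the constant and the range of $p$ are optimal. The same argument extends Cotlar's $L^2$ theorem on the ergodic Hilbert transform to actions of all finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The $j$-th Riesz transform on $\R^d$ is the limit as $t\to0^+$ of the integrals
\begin{equation}\label{eq:Rt}
R_j^tf(x)=\frac{\Gamma\left(\frac{d+1}{2}\right)}{\pi^{\frac{d+1}{2}}}\int_{\abs{x-y}>t}\frac{x_j-y_j}{\abs{x-y}^{d+1}}f(y)\,dy ,
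\end{equation}
and the existence of this limit is governed by the maximal operator $R_j^*f=\sup_{t>0}|R_j^tf|$. Calder\'on--Zygmund theory bounds $R_j^*f$ in terms of $f$. Mateu and Verdera \cite{MV} discovered that it can be bounded in terms of $R_jf$ alone:
\begin{equation}\label{eq:MV}
\norm{R_j^*f}_{L^p(\R^d)}\leqslant C_{p,d}\norm{R_jf}_{L^p(\R^d)},\qquad 1<p<\infty .
\end{equation}
Such an inequality is special. It fails for many smooth homogeneous singular integrals, and for even kernels it is equivalent to an algebraic condition on the kernel \cite{MOV}.

Kucharski and Wr\'obel \cite{KW} proved that $C_{2,d}$ is bounded in $d$. Liu, Melentijevi\'c and Zhu \cite{LMZ} obtained $C_{p,d}\leqslant(2+2^{-1/2})^{2/p}$ for $p\geqslant2$, and Kucharski, Wr\'obel and Zienkiewicz \cite{KWZ} obtained dimension-free bounds for all $1<p<\infty$ and for Riesz transforms of every order. Other proofs have recently been given in \cite{KK} and \cite{CLSY}. All these papers work in $\R^d$ and depend on its symmetries. In \cite{KW} the authors asked whether other singular integrals control their maximal truncations with a dimension-free constant.

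The most studied relatives of $R_j$ are the Riesz transforms on Riemannian manifolds, see \cite{Str,Bak,CD}. Estimates for maximal truncations outside $\R^d$ normally come from some form of Cotlar's inequality. This requires kernel bounds together with a doubling or growth condition on the measure \cite{DM,NTV}. The constants then depend on the geometry, and the bound is in terms of $f$. We show that for $p\geqslant2$ an inequality of the form \eqref{eq:MV} needs no geometry at all, provided that the truncations are adapted to the operator.

Let $X$ be a connected complete Riemannian manifold and let $m$ be a measure on $X$ with a smooth positive density, for instance the volume. Let $\dv$ be the divergence with respect to $m$, let $L=-\dv\nabla$, and let $p_t(x,y)$ be the heat kernel of $L$. The operator $\nabla L^{-1/2}$ is a contraction from functions to vector fields in $L^2$. We work with its adjoint
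\[
\cR F=-L^{-1/2}\dv F,\qquad F\in L^2(X;TX),
\]
which we call the Riesz transform. Its kernel is $\nabla_yG(x,y)$, where
\begin{equation}\label{eq:G}
G(x,y)=\frac1{\sqrt\pi}\int_0^\infty p_t(x,y)\,\frac{dt}{\sqrt t}
\end{equation}
is the kernel of $L^{-1/2}$. If the integral diverges at infinity, as on $\R$ or on a compact manifold, then $G$ is defined only up to an additive function of $x$, see Lemma \ref{lem:kernel}. We put
\begin{equation}\label{eq:Rc}
\cR^cF(x)=\int_{\{y\,:\,G(x,y)<c\}}\nabla_yG(x,y)\cdot F(y)\,dm(y),\qquad \cR^*F(x)=\sup_{c\in\R}\abs{\cR^cF(x)} .
\end{equation}
The integral converges absolutely for every $x$, and $\cR^*F$ does not depend on the normalization of $G$. The main result of this paper is the following.

\begin{theorem}\label{thm}
Let $2\leqslant p<\infty$. On every $(X,m)$ as above and for every $F\in L^2(X;TX)$ we have
\begin{equation}\label{eq:thm}
\norm{\cR^*F}_{L^p(X)}\leqslant\frac p{p-1}\norm{\cR F}_{L^p(X)} .
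\end{equation}
\end{theorem}

\begin{remark}
On $\R^d$, on spheres and on hyperbolic spaces $G$ is a decreasing function of the distance, so that \eqref{eq:Rc} is the usual truncation by geodesic balls. On $\R^d$ with $F=fe_j$ we have $\cR F=R_jf$ and $\cR^*F=R_j^*f$. Hence the $L^2$ theorem of \cite{KW} is the flat case of Theorem \ref{thm}.
\end{remark}

\begin{remark}
On a general manifold we claim nothing about truncation by geodesic balls, about the maximal truncation of $\nabla L^{-1/2}$, or about $p<2$. Without geometric assumptions the method cannot reach $p<2$, see Theorem \ref{thm2}.
\end{remark}

Since $\cR$ is a contraction on $L^2$, it follows that $\cR$ is always a principal value integral.

\begin{corollary}\label{cor}
For every $F\in L^2(X;TX)$ we have $\norm{\cR^*F}_{L^2}\leqslant2\norm F_{L^2}$ and
\[
\lim_{c\to\infty}\cR^cF(x)=\cR F(x)\qquad\text{for almost every }x\in X .
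\]
\end{corollary}

In the same way, any bound for $\nabla L^{-1/2}$ on $L^{p/(p-1)}$ gives by duality a bound for $\cR^*$ on $L^p$. By Bakry's theorem \cite{Bak} this bound depends only on $p$ when the Bakry--\'Emery Ricci curvature is non-negative.

We deduce Theorem \ref{thm} from an inequality in which neither the manifold nor the gradient appears. The assumptions on the semigroup are listed in Section \ref{sec:prel}.

\begin{theorem}\label{thm2}
Let $p_t$ be the kernel of a symmetric sub-Markovian semigroup on a $\sigma$-finite measure space $(X,m)$, and let $G$ be the integral operator with kernel \eqref{eq:G}. Let $2\leqslant p<\infty$, and let $g\in L^p(X)$ satisfy $G|g|<\infty$ almost everywhere. Then
\begin{equation}\label{eq:thm2}
\norm{\,\sup_{c>0}\abs{\int_X\min\{G(\cdot,y),c\}\,g(y)\,dm(y)}\,}_{L^p(X)}\leqslant\frac p{p-1}\norm{Gg}_{L^p(X)} .
\end{equation}
No smaller constant works for all such semigroups. For $1\leqslant p<2$ no constant does.
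\end{theorem}

For $g\geqslant0$ the inequality is trivial. Its point is that the cancellation in the potential of a signed function survives truncation of the kernel. It contains Doob's martingale inequality as a limiting case.

\begin{remark}
Let $L=-\sum_jX_j^2$ be the sub-Laplacian on a stratified group of homogeneous dimension $D\geqslant2$, such as the Heisenberg group. Then $G(x,y)=|y^{-1}x|^{1-D}$ for a homogeneous norm $|\cdot|$ which is smooth away from the identity \cite{Fol}. Taking $g=X_jf$ with $f\in C_c^\infty$ in \eqref{eq:thm2} and integrating by parts we obtain, for $p\geqslant 2$,
\[
\norm{\,\sup_{t>0}\abs{\int_{|y^{-1}x|>t}X_j^{(y)}G(x,y)f(y)\,dy}\,}_{L^p(dx)}\leqslant\frac p{p-1}\,\big\|L^{-1/2}X_jf\big\|_{L^p} .
\]
Thus \eqref{eq:MV} holds for these operators with one constant for all stratified groups.
\end{remark}

The argument also applies in ergodic theory. Cotlar \cite{Cot} proved that the ergodic Hilbert transform converges almost everywhere. Such results are usually obtained by Calder\'on's transference principle \cite{Cal}, which requires an amenable group. Our proof rests on a pointwise inequality between kernels, and this passes to actions of any group.

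Let $H$ be a finitely generated group. Let $\mu$ be a symmetric, finitely supported probability measure whose support generates $H$, with $\mu(e)\geqslant\frac12$. Put $\gamma_k=4^{-k}\binom{2k}k$ and
\[
\rho(z)=\sum_{k=0}^\infty\gamma_k\big(\mu^{*k}(e)-\mu^{*k}(z)\big),\qquad \rho_\infty=\sum_{k=0}^\infty\gamma_k\,\mu^{*k}(e)\in(1,\infty] .
\]
The function $-\rho$ is the kernel of $(\delta_e-\mu)^{-1/2}$, normalized to vanish at $e$. For $1\leqslant r<\rho_\infty$ the sets $\{\rho<r\}$ are finite, and they exhaust $H$. Let $\varphi_r=(r-\rho)_+$. Given a measure preserving action of $H$ on a $\sigma$-finite space $Y$ and an element $s\in H$, we write $\pi(z)f(y)=f(z^{-1}y)$ and
\[
R_s^rf=\sum_{z\in H}\big(\varphi_r(z)-\varphi_r(zs^{-1})\big)\,\pi(z)f .
\]

\begin{theorem}\label{thm3}
For every $f\in L^2(Y)$ the limit $R_sf=\lim_{r\uparrow\rho_\infty}R_s^rf$ exists almost everywhere and in $L^2(Y)$. For $2\leqslant p<\infty$ we have
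\[
\Big\|\sup_{1\leqslant r<\rho_\infty}\abs{R_sf-R_s^rf}\Big\|_{L^p(Y)}\leqslant\frac p{p-1}\norm{R_sf}_{L^p(Y)} .
\]
\end{theorem}

For $H=\Z$ and $\mu=\frac14(\delta_{-1}+2\delta_0+\delta_1)$ the Fourier transform gives $\rho(n)-\rho(n-1)=\frac2\pi(n-\frac12)^{-1}$. With $s=1$ and $r=\rho(N)$ we get $R_s^rf=-\frac2\pi\sum_{-N<n\leqslant N}(n-\frac12)^{-1}\pi(n)f$, and we recover Cotlar's theorem on $L^2$.

Let us describe the proofs. As in \cite{MV,KW}, we factor the truncated transform as $\cR^c=\cM^c\cR$, where formally $\cM^cf(x)=\ip{f}{L^{1/2}\min\{G(x,\cdot),c\}}$. This uses only the fact that the truncated kernel is the gradient of $\min\{G(x,\cdot),c\}$, and is done in Section \ref{sec:fact}. The operators $\cM^c$ preserve positivity, by the classical fact that the minimum of an excessive function and a constant is excessive \cite{BG}. On $\R^d$ their positivity was found in \cite{LMZ}.

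To estimate the supremum we let $c$ depend on $x$, which gives a linear operator $T$, and compose with the adjoint $T^\dagger$, following Kolmogorov, Seliverstov and Plessner \cite[Chapter XIII]{Zyg}. The main step is Lemma \ref{lem:sign}, which says that the kernel of $(I-T)(I-T)^\dagger-I$ is non-positive. The reason is that both $L^{1/2}$ and its square generate sub-Markovian semigroups. Lemma \ref{lem:doob} turns this sign condition into the $L^p$ bounds.

\section{Notation and Preliminaries}\label{sec:prel}

We write $\norm\cdot_p$ for the $L^p$ norm, $\ip\cdot\cdot$ for the inner product of $L^2$, and $p'=p/(p-1)$. Stars are reserved for maximal operators and convolutions, so the $L^2$ adjoint of $T$ is denoted by $T^\dagger$. An integral operator and its kernel are denoted by the same letter.

By the kernel of a symmetric sub-Markovian semigroup we mean a function $p_t(x,y)\geqslant0$, jointly measurable on $(0,\infty)\times X\times X$, such that
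\[
p_t(x,y)=p_t(y,x),\qquad\int p_t(x,y)\,dm(y)\leqslant1,\qquad p_{t+s}(x,y)=\int p_t(x,z)p_s(z,y)\,dm(z)
\]
for all $s,t,x,y$, and such that the operators $P_t=e^{-tL}$ with these kernels are strongly continuous on $L^2$. For $\varepsilon>0$ the kernel $e^{-\varepsilon t}p_t$ has the same properties, and we let
\[
G_\varepsilon(x,y)=\frac1{\sqrt\pi}\int_0^\infty e^{-\varepsilon t}p_t(x,y)\,\frac{dt}{\sqrt t}.
\]
Then $\int G_\varepsilon(x,y)\,dm(y)\leqslant\varepsilon^{-1/2}$, so $G_\varepsilon=(L+\varepsilon)^{-1/2}$ is bounded on every $L^p$.

We use the binomial series
\begin{equation}\label{eq:series}
(1-z)^{1/2}=1-\sum_{k\geqslant1}\alpha_kz^k,\qquad(1-z)^{-1/2}=1+\sum_{k\geqslant1}\gamma_kz^k .
\end{equation}
Here $\alpha_k>0$, $\sum_k\alpha_k=1$, and
\begin{equation}\label{eq:beta}
\gamma_k=\frac1\pi\int_0^1u^{k-1/2}(1-u)^{-1/2}\,du .
\end{equation}

To remove $\varepsilon$ we use the operators
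\[
U_\varepsilon=\sum_{k\geqslant1}\alpha_k\big(\varepsilon(L+\varepsilon)^{-1}\big)^k ,\qquad\text{so that}\qquad I-U_\varepsilon=L^{1/2}(L+\varepsilon)^{-1/2}.
\]
Each $U_\varepsilon$ is an average of the $P_t$ against a probability measure on $(0,\infty)$, and hence a contraction on every $L^p$. As $\varepsilon\to0^+$ it converges strongly on $L^2$ to the projection onto $\ker L$. By H\"older's inequality on $L^2\cap L^\infty$ and density,
\begin{equation}\label{eq:U}
U_\varepsilon f\ \text{converges in $L^p$ as $\varepsilon\to0^+$, for all }f\in L^p,\ 2\leqslant p<\infty .
\end{equation}

Finally, we recall some standard facts for a connected complete weighted manifold of dimension $d$, see \cite{Gri}. The domain of $L^{1/2}$ is $W^{1,2}=\{u\in L^2:\nabla u\in L^2\}$, and $\|L^{1/2}u\|_2=\norm{\nabla u}_2$. Thus $\cR F$ is the unique function orthogonal to $\ker L$ such that
\begin{equation}\label{eq:defR}
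\ip F{\nabla u}=\ip{\cR F}{L^{1/2}u},\qquad u\in W^{1,2} .
\end{equation}
The heat kernel has the properties listed above, is smooth and positive, and $p_t(x,\cdot)\in L^2$. For fixed $x$ and $t\to0^+$ we have $p_t(x,\cdot)\to0$ in $C^\infty_{\rm loc}(X\setminus\{x\})$, and $t^{d/2}p_t(x,x)$ stays bounded below by a positive number depending on $x$.

\section{A factorization of the truncated Riesz transform on a manifold}\label{sec:fact}

In this section $X$ is a manifold, and we deduce Theorem \ref{thm} and Corollary \ref{cor} from Theorem \ref{thm2}. We start with the precise definition of $G$. Let
\[
b_\varepsilon(x)=\frac1{\sqrt\pi}\int_1^\infty e^{-\varepsilon t}p_t(x,x)\,\frac{dt}{\sqrt t}.
\]

\begin{lemma}\label{lem:kernel}
Fix $x\in X$. The limit
\[
G(x,\cdot)=\lim_{\varepsilon\to0^+}\big(G_\varepsilon(x,\cdot)-b_\varepsilon(x)\big)
\]
exists in $L^1_{\rm loc}(X)$ and in $C^\infty_{\rm loc}(X\setminus\{x\})$. For every neighborhood $V$ of $x$ the fields $\nabla G_\varepsilon(x,\cdot)$ belong to $L^2(X\setminus V)$ and converge to $\nabla G(x,\cdot)$ in that space. Moreover, $G_\varepsilon(x,y)-b_\varepsilon(x)\to\infty$ as $y\to x$, uniformly in $0<\varepsilon\leqslant1$.
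\end{lemma}

When \eqref{eq:G} converges, this $G$ differs from it by a function of $x$.

\begin{proof}
Write $G_\varepsilon(x,\cdot)=v_\varepsilon+u_\varepsilon$, where $v_\varepsilon$ is the integral over $t<1$ and $u_\varepsilon$ is the integral over $t>1$. Note that $b_\varepsilon(x)=u_\varepsilon(x)$.

We have $u_\varepsilon=\psi_\varepsilon(L)p_{1/2}(x,\cdot)$, where
\[
\psi_\varepsilon(\lambda)=\frac1{\sqrt\pi}\int_1^\infty e^{-\varepsilon t}e^{-(t-1/2)\lambda}\,\frac{dt}{\sqrt t}\leqslant2\lambda^{-1/2}e^{-\lambda/4}.
\]
For each integer $k\geqslant1$ the functions $\lambda^{k/2}\psi_\varepsilon(\lambda)$ are uniformly bounded and converge pointwise on $[0,\infty)$. Hence $\nabla u_\varepsilon$ and $L^ju_\varepsilon$, $j\geqslant1$, are bounded in $L^2$ and converge there. We apply the Poincar\'e inequality on relatively compact connected smooth domains, and then interior elliptic estimates. It follows that $u_\varepsilon-u_\varepsilon(x)$ is bounded and convergent in $C^\infty_{\rm loc}(X)$.

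By dominated convergence $v_\varepsilon\to v_0$ in $L^1(X)$ and in $C^\infty_{\rm loc}(X\setminus\{x\})$. Take $\chi\in C_c^\infty(V)$ equal to $1$ near $x$ and abbreviate $p_t=p_t(x,\cdot)$. The functions
\[
f_t=(\partial_t+L)(\chi p_t)=L(\chi p_t)-\chi Lp_t
\]
are supported in a fixed compact subset of $X\setminus\{x\}$, so they are bounded in $W^{1,2}$ for $0<t\leqslant1$. Duhamel's formula gives $\chi p_t=P_{t-\tau}(\chi p_\tau)+\int_\tau^tP_{t-s}f_s\,ds$. As $\tau\to0^+$,
\[
P_{t-\tau}(\chi p_\tau)(y)=P_\tau\big(\chi\,p_{t-\tau}(y,\cdot)\big)(x)\longrightarrow p_t(x,y).
\]
Therefore $(1-\chi)p_t=-\int_0^tP_{t-s}f_s\,ds$, which is bounded in $W^{1,2}$ for $0<t\leqslant1$. This gives $\nabla v_\varepsilon\to\nabla v_0$ in $L^2(X\setminus V)$.

Lastly, $v_\varepsilon\geqslant e^{-1}v_0$, and $v_0(y)\to\infty$ as $y\to x$ by Fatou's lemma, because $\int_0^1t^{-(d+1)/2}dt=\infty$.
\end{proof}

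By the lemma, the set $\{G(x,\cdot)<c\}$ avoids a neighborhood of $x$, and so \eqref{eq:Rc} converges absolutely. The gradient of a smooth function vanishes almost everywhere on each of its level sets. Hence $\cR^cF(x)$ is continuous in $c$, and the supremum may be taken over rational $c$.

For $0<\varepsilon\leqslant1$ and $c>0$ let $a=\min\{G_\varepsilon(x,\cdot),c\}$. This function is bounded, integrable, locally Lipschitz and constant near $x$. By Lemma \ref{lem:kernel} it belongs to $W^{1,2}$. So for every $x$ we may define
\[
\cM_\varepsilon^cf(x)=\ip f{(L+\varepsilon)^{1/2}a},\qquad\cM_\varepsilon^*f(x)=\sup_{c>0}\abs{\cM_\varepsilon^cf(x)},\qquad f\in L^2 .
\]
Again $\cM^c_\varepsilon f(x)$ is continuous in $c$.

\begin{lemma}\label{lem:fact}
For $F\in L^2(X;TX)$ and $x\in X$ we have
\begin{equation}\label{eq:fact}
\int_{\{G_\varepsilon(x,\cdot)<c\}}\nabla_yG_\varepsilon(x,y)\cdot F(y)\,dm(y)=\cM_\varepsilon^c\big((I-U_\varepsilon)\cR F\big)(x).
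\end{equation}
Moreover, $\norm{\cM_\varepsilon^*f}_p\leqslant p'\norm f_p$ for $2\leqslant p<\infty$ and $f\in L^2\cap L^p$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:fact} is $\ip F{\nabla a}$. By \eqref{eq:defR} it equals
\[
\ip{\cR F}{L^{1/2}a}=\ip{(I-U_\varepsilon)\cR F}{(L+\varepsilon)^{1/2}a},
\]
which is the right-hand side.

If $f=G_\varepsilon g$ with $g\in L^2\cap L^p$, then $\cM_\varepsilon^cf(x)=\ip ga$. In this case the estimate is Theorem \ref{thm2} for the kernel $e^{-\varepsilon t}p_t$. A general $f\in L^2\cap L^p$ is the limit in both norms of $f_n=n(n+L+\varepsilon)^{-1}f$, and $f_n=G_\varepsilon g_n$ with $g_n=nG_\varepsilon(f-f_n)\in L^2\cap L^p$. Convergence in $L^2$ implies $\cM_\varepsilon^cf_n(x)\to\cM_\varepsilon^cf(x)$ for all $x$ and $c$, so Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We may assume that $\cR F\in L^p$. Since $\cR F$ is orthogonal to $\ker L$, we have $U_\varepsilon\cR F\to0$ in $L^2$, and by \eqref{eq:U} also in $L^p$.

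Fix $x\in X$ and $c\in\R$. The indicator of $\{G_\varepsilon(x,\cdot)<c+b_\varepsilon(x)\}$ converges to the indicator of $\{G(x,\cdot)<c\}$ off the set $\{G(x,\cdot)=c\}$, on which $\nabla G(x,\cdot)=0$ almost everywhere. All these indicators vanish in one neighborhood of $x$. Lemma \ref{lem:kernel} thus gives
\[
\cR^cF(x)=\lim_{\varepsilon\to0^+}\int_{\{G_\varepsilon(x,\cdot)<c+b_\varepsilon(x)\}}\nabla_yG_\varepsilon(x,y)\cdot F(y)\,dm(y).
\]
The integral is zero if $c+b_\varepsilon(x)\leqslant0$, and otherwise \eqref{eq:fact} applies to it. Taking $\varepsilon=1/n$ we get
\[
\cR^*F(x)\leqslant\liminf_{n\to\infty}\cM_{1/n}^*\big((I-U_{1/n})\cR F\big)(x).
\]
Now \eqref{eq:thm} follows from Lemma \ref{lem:fact} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The inequality is the case $p=2$ of Theorem \ref{thm}. In view of it, it suffices to prove the convergence when $F$ is smooth and compactly supported. In that case
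\[
\cR^cF(x)=-\int\min\{G(x,\cdot),c\}\dv F\,dm\ \xrightarrow{c\to\infty}\ -\int G(x,\cdot)\dv F\,dm .
\]
Since $\int\dv F\,dm=0$, the last expression is the limit of $-G_\varepsilon\dv F(x)$ as $\varepsilon\to0^+$. By \eqref{eq:defR} we have $-G_\varepsilon\dv F=(I-U_\varepsilon)\cR F$, which tends to $\cR F$ in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:main}

We first treat a bounded generator $I-Q$. Let $Q(x,y)=Q(y,x)\geqslant0$ be a measurable kernel with $\int Q(x,y)\,dm(y)\leqslant\theta<1$ for all $x$. With the coefficients from \eqref{eq:series} put
\[
S=\sum_{k\geqslant1}\alpha_kQ^k,\qquad\Gamma=\sum_{k\geqslant1}\gamma_kQ^k .
\]
These operators have non-negative symmetric kernels and are bounded on every $L^p$, $1\leqslant p\leqslant\infty$. They satisfy $S1\leqslant1$ and
\begin{equation}\label{eq:alg}
(I-S)^2=I-Q,\qquad(I+\Gamma)(I-S)=I .
\end{equation}
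Consequently
\begin{equation}\label{eq:alg2}
\Gamma=S+\Gamma S,\qquad Q+\Gamma Q=\Gamma+S .
\end{equation}
These are identities between power series in $Q$ with non-negative coefficients, so they hold for the kernels.

Given a measurable function $c\colon X\to(0,\infty)$, we split $\Gamma=A+B$, where
\[
A(x,y)=\min\{\Gamma(x,y),c(x)\},\qquad B(x,y)=\big(\Gamma(x,y)-c(x)\big)_+ .
\]
We define $T=A-AS$ and $N=Q+BQ-B$. By \eqref{eq:alg},
\begin{equation}\label{eq:TN}
I-T=(I+B)(I-S),\qquad I-N=(I+B)(I-Q).
\end{equation}

\begin{lemma}\label{lem:pos}
The kernels of $T$ and $N$ are non-negative, and $T1\leqslant1$, $N1\leqslant1$.
\end{lemma}

\begin{proof}
We have $AS(x,y)\leqslant c(x)\int S(z,y)\,dm(z)\leqslant c(x)$. By \eqref{eq:alg2} we also have $AS(x,y)\leqslant\Gamma S(x,y)\leqslant\Gamma(x,y)$. Hence $AS(x,y)\leqslant A(x,y)$. Since $1-S1\geqslant0$,
\[
T1=A(1-S1)\leqslant\Gamma(1-S1)=S1\leqslant1 .
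\]

Next, $B(x,z)\geqslant\Gamma(x,z)-c(x)$, and so \eqref{eq:alg2} gives
\[
(Q+BQ)(x,y)\geqslant(Q+\Gamma Q)(x,y)-c(x)\geqslant\Gamma(x,y)-c(x).
\]
The left-hand side is non-negative, so it is at least $B(x,y)$. Finally, $N1=Q1-B(1-Q1)\leqslant1$.
\end{proof}

The next lemma is the heart of the proof. For use in Section \ref{sec:erg} we allow a second function $\tilde c$, and denote the corresponding operators by $\tilde A,\tilde B,\tilde T$.

\begin{lemma}\label{lem:sign}
We have
\[
(I-T)(I-\tilde T)^\dagger=(I+B)(I-Q)(I+\tilde B^\dagger)=I+K,
\]
where $K$ is an integral operator with $K(x,y)\leqslant0$ almost everywhere.
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:TN} and \eqref{eq:alg}. The product equals $(I-N)(I+\tilde B^\dagger)$, so that $K=-N+\tilde B^\dagger-N\tilde B^\dagger$. In terms of kernels,
\begin{equation}\label{eq:K1}
K(x,y)=-N(x,y)+\tilde B(y,x)-\int N(x,z)\tilde B(y,z)\,dm(z).
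\end{equation}
On the other hand $I+\tilde B^\dagger=(I+\Gamma)-\tilde A^\dagger$, and
\[
(I-N)(I+\Gamma)=(I+B)(I-S)=I-T .
\]
Thus $K=-T-\tilde A^\dagger+N\tilde A^\dagger$ as well. An integral operator determines its kernel almost everywhere, so
\begin{equation}\label{eq:K2}
K(x,y)=-T(x,y)-\tilde A(y,x)+\int N(x,z)\tilde A(y,z)\,dm(z)
\end{equation}
for almost every $(x,y)$.

We now use Lemma \ref{lem:pos}. If $\Gamma(y,x)\leqslant\tilde c(y)$, then $\tilde B(y,x)=0$, and \eqref{eq:K1} is non-positive. If $\Gamma(y,x)>\tilde c(y)$, then $\tilde A(y,x)=\tilde c(y)$. The integral in \eqref{eq:K2} is at most $\tilde c(y)\,N1(x)\leqslant\tilde c(y)$, and so \eqref{eq:K2} is non-positive.
\end{proof}

Taking $\tilde c=c$ we see that $\|v-T^\dagger v\|_2^2=\norm v_2^2+\ip{Kv}v$, and hence
\begin{equation}\label{eq:cone}
\|v-T^\dagger v\|_2\leqslant\norm v_2\qquad\text{for all non-negative }v\in L^2 .
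\end{equation}
This one inequality yields the whole range $p\geqslant2$. The integration over levels in the following proof is modeled on the proof of Doob's inequality.

\begin{lemma}\label{lem:doob}
Let $T$ be a positivity preserving linear operator on $L^2+L^\infty$ which is bounded on $L^2$ and satisfies $T1\leqslant1$ and \eqref{eq:cone}. Then $\norm{Tf}_p\leqslant p'\norm f_p$ for $2\leqslant p<\infty$ and $f\in L^2\cap L^\infty$.
\end{lemma}

\begin{proof}
For real $h\in L^2$ take $v=(Th-h)_+$. Then $\norm v_2^2=\ip h{T^\dagger v-v}\leqslant\norm h_2\norm v_2$, that is,
\begin{equation}\label{eq:plus}
\norm{(Th-h)_+}_2\leqslant\norm h_2 .
\end{equation}

We may assume that $f\geqslant0$. Let $u=\max\{f,Tf\}=f+(Tf-f)_+$. By \eqref{eq:plus} we have $\norm u_2\leqslant2\norm f_2$, which settles the case $p=2$. Note also that $u$ is bounded.

Let $p>2$ and $\lambda>0$. The set $E=\{u>\lambda\}$ has finite measure, so $h=(f-\lambda)\mathbf 1_E$ belongs to $L^2$. Outside $E$ we have $f\leqslant\lambda$. Therefore $f\leqslant h+\lambda$ everywhere, and $Tf\leqslant Th+\lambda$. On $E$ this gives $Tf-f\leqslant Th-h$, and so $0\leqslant u-f\leqslant(Th-h)_+$. By \eqref{eq:plus},
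\[
\int_E(u-f)^2\,dm\leqslant\int_E(f-\lambda)^2\,dm ,
\]
which is the same as
\[
\int_{\{u>\lambda\}}(u^2-\lambda^2)\,dm\leqslant2\int_{\{u>\lambda\}}f\,(u-\lambda)\,dm .
\]
We multiply by $\lambda^{p-3}$ and integrate over $\lambda>0$. The result is
\[
\frac2{p(p-2)}\int u^p\,dm\leqslant\frac2{(p-1)(p-2)}\int fu^{p-1}\,dm .
\]
Since $\norm u_p<\infty$, H\"older's inequality gives $\norm u_p\leqslant p'\norm f_p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:thm2}]
Lemma \ref{lem:doob} applies to $T=A(I-S)$. As $T$ is bounded on $L^p$, its norm there is at most $p'$. Since $A=T(I+\Gamma)$, we get $\norm{Ag}_p\leqslant p'\norm{g+\Gamma g}_p$ for every $g\in L^p$ and every measurable function $c$. Let $c(x)$ select the best value from a finite set of positive rationals, and let these sets increase. By monotone convergence and continuity in $c$,
\begin{equation}\label{eq:disc}
\norm{\,\sup_{c>0}\abs{\int\min\{\Gamma(\cdot,y),c\}g(y)\,dm(y)}\,}_p\leqslant p'\norm{g+\Gamma g}_p .
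\end{equation}

We now return to the semigroup. Fix $\varepsilon>0$ and take $Q=n(n+L+\varepsilon)^{-1}$. Its kernel is $n\int_0^\infty e^{-(n+\varepsilon)t}p_t\,dt$, and we may take $\theta=n/(n+\varepsilon)$. The kernel of $G_{\varepsilon,n}:=n^{-1/2}\Gamma$ is $\int_0^\infty w_n(t)e^{-\varepsilon t}p_t\,dt$, where by \eqref{eq:beta} and the substitution $s=n(1-u)$,
\[
w_n(t)=n^{1/2}e^{-nt}\sum_{k\geqslant1}\gamma_k\frac{(nt)^{k-1}}{(k-1)!}=\frac1\pi\int_0^n\Big(1-\frac sn\Big)^{1/2}e^{-st}\,\frac{ds}{\sqrt s}.
\]
Thus $w_n(t)$ increases to $(\pi t)^{-1/2}$. It follows that $G_\varepsilon-G_{\varepsilon,n}$ has a non-negative kernel and that its norm on $L^p$ tends to $0$. We divide \eqref{eq:disc} by $n^{1/2}$ and let $n\to\infty$. Since
\[
0\leqslant\min\{G_\varepsilon,c\}-\min\{G_{\varepsilon,n},c\}\leqslant G_\varepsilon-G_{\varepsilon,n}
\]
for every $c$, we obtain \eqref{eq:thm2} with $G_\varepsilon$ in place of $G$.

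It remains to let $\varepsilon\to0^+$, and we may assume that $Gg\in L^p$. At almost every point $(G-G_\varepsilon)|g|\to0$. At such points the suprema on the left-hand side converge, and $G_\varepsilon g\to Gg$. Comparing Laplace transforms of the weights in $t$ we see that $G=G_\varepsilon+U_\varepsilon G$ as kernels. Hence $G_\varepsilon g=(I-U_\varepsilon)Gg$, which converges in $L^p$ by \eqref{eq:U}. Its limit must be $Gg$, and Fatou's lemma gives \eqref{eq:thm2}.
\end{proof}

\begin{proof}[Optimality of the constant]
Let $X$ be a finite probability space. Let $E_0=I,E_1,\ldots,E_n$ be the conditional expectations onto successively coarser partitions, and let $B_k(x)$ be the cell of the $k$-th partition containing $x$. For $0<\eta<1$ put $W_j=\sum_{k=0}^j\eta^{-k}$ and
\[
L=W_n^{-2}I+\sum_{k=1}^n\big(W_{k-1}^{-2}-W_k^{-2}\big)(I-E_k).
\]
The coefficients are positive, so $e^{-tL}$ is a symmetric sub-Markovian semigroup. With the convention $E_{n+1}=0$, the operator $L$ acts as $W_i^{-2}$ on the range of $E_i-E_{i+1}$. Therefore $G=\sum_{k=0}^n\eta^{-k}E_k$.

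For $c=\sum_{k\geqslant j}\eta^{-k}/m(B_k(x))$ we have $\min\{G(x,\cdot),c\}=\sum_{k\geqslant j}\eta^{-k}E_k(x,\cdot)$. If $g=G^{-1}f$, the corresponding integral in \eqref{eq:thm2} equals
\[
\sum_{i\geqslant j}\Big(1-\frac{W_{j-1}}{W_i}\Big)(E_i-E_{i+1})f(x),\qquad W_{-1}:=0,
\]
and this tends to $E_jf(x)$ as $\eta\to0^+$. So \eqref{eq:thm2} with a constant $C$ implies $\|\max_j|E_jf|\|_p\leqslant C\norm f_p$. It is classical that the best constant in Doob's inequality is $p'$, whence $C\geqslant p'$.
\end{proof}

\begin{proof}[Failure for $p<2$]
Let $X=\{0,1\}$ with $m(\{0\})=\eta^2$ and $m(\{1\})=1$, where $0<\eta<1$. The operator
\[
\Lambda f(0)=2f(0)-f(1),\qquad\Lambda f(1)=2\eta f(1)-\eta^2f(0)
\]
is self-adjoint and positive definite, with determinant $D=4\eta-\eta^2$. Its square $L$ has negative off-diagonal entries, and $L1=(2-2\eta+\eta^2,\,3\eta^2-2\eta^3)$ is positive. Hence $e^{-tL}$ is sub-Markovian and $G=\Lambda^{-1}$. We compute $G(1,0)=1/D$ and $G(1,1)=2/D$.

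Take $g=\Lambda\mathbf 1_{\{0\}}=(2,-\eta^2)$ and $c=1/D$. At $x=1$ the integral in \eqref{eq:thm2} equals $D^{-1}\int g\,dm=\eta^2/D\geqslant\eta/4$, while $\norm{Gg}_p=\eta^{2/p}$. For $p<2$ the ratio is unbounded as $\eta\to0^+$. This completes the proof of Theorem \ref{thm2}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:erg}

We first check the properties of $\rho$ stated in the introduction. Let $P$ be the operator on $\ell^2(H)$ with kernel $\mu(x^{-1}y)$. Since $\mu(e)\geqslant\frac12$, its spectrum lies in $[0,1]$. For $0<\theta<1$ put
\[
\Psi_\theta=\sum_{k\geqslant0}\gamma_k\theta^k\mu^{*k},\qquad\rho_\theta=\Psi_\theta(e)-\Psi_\theta .
\]
Fix $z\in H$ and let $w=\delta_e-\delta_z$. Then $\mu^{*k}(e)-\mu^{*k}(z)=\frac12\ip{P^kw}w\geqslant0$, so $\rho_\theta$ increases to $\rho$ as $\theta\uparrow1$. Joining $e$ to $z$ by a path we get
\[
\abs{\ip vw}^2\leqslant C_z\ip{(I-P)v}v\leqslant C_z\ip{(I-\theta P)v}v,\qquad v\in\ell^2(H).
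\]
The choice $v=(I-\theta P)^{-1}w$ gives $2\rho_\theta(z)\leqslant\ip{(I-\theta P)^{-1}w}w\leqslant C_z$. Thus $\rho(z)$ is finite. Since $\mu^{*k}(z)>0$ for some $k$, we also have $\rho(z)<\rho_\infty$.

If $r<\rho_\infty$, then $\Psi_\theta(e)>r$ for $\theta$ close to $1$. As $\Psi_\theta$ is summable, the function $\varphi_{r,\theta}=(r-\rho_\theta)_+$ is then finitely supported. It decreases to $\varphi_r$, so $\varphi_r$ is finitely supported and $\varphi_{r,\theta}\to\varphi_r$ in $\ell^1$.

Let $\sigma=\sum_{k\geqslant1}\alpha_k\mu^{*k}$, which is a probability measure, and define
\[
h_r=\delta_e-\varphi_r*(\delta_e-\sigma),\qquad n_r=\delta_e-\varphi_r*(\delta_e-\mu).
\]

\begin{lemma}\label{lem:group}
For $1\leqslant r,\tilde r<\rho_\infty$ the functions $h_r$ and $n_r$ are probability measures, and
\begin{equation}\label{eq:group}
\varphi_r*(\delta_e-\mu)*\varphi_{\tilde r}\leqslant\delta_e .
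\end{equation}
Moreover, $n_r\to\sigma$ in $\ell^1(H)$ as $r\uparrow\rho_\infty$.
\end{lemma}

\begin{proof}
We apply Section \ref{sec:main} on $X=H$ with counting measure, with $Q=\theta P$ and the constant $c=\Psi_\theta(e)-r>0$. Because $r\geqslant1$, the kernel of $I+B$ is $(\Psi_\theta(x^{-1}y)-c)_+=\varphi_{r,\theta}(x^{-1}y)$, which is symmetric. We choose $\tilde c$ in the same way and let $\theta\uparrow1$. Then \eqref{eq:TN} and Lemma \ref{lem:pos} show that $h_r$ and $n_r$ are non-negative, and Lemma \ref{lem:sign} gives \eqref{eq:group}. Both $h_r$ and $n_r$ have total mass $1$, since $\delta_e-\sigma$ and $\delta_e-\mu$ have total mass $0$.

Fix $z\in H$. As $\mu$ is finitely supported, for $r$ close to $\rho_\infty$ we have
\[
n_r(z)=\delta_e(z)+\rho*(\delta_e-\mu)(z)=\delta_e(z)-\lim_{\theta\uparrow1}\Psi_\theta*(\delta_e-\mu)(z)=\sigma(z).
\]
The last equality holds because $(I-\theta P)^{-1/2}(I-P)\to(I-P)^{1/2}$ strongly. Pointwise convergence of probability measures to a probability measure implies convergence in $\ell^1$.
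\end{proof}

For $k\in\ell^1(H)$ write $\pi(k)=\sum_zk(z)\pi(z)$. Put $\cM^r=\pi(h_r)$ and $\Lambda=I-\pi(\sigma)=(I-\pi(\mu))^{1/2}$, so that $I-\cM^r=\pi(\varphi_r)\Lambda$. Take a finite measurable partition $(Y_i)$ of $Y$ and radii $r_i$, and let $T=\sum_i\mathbf 1_{Y_i}\cM^{r_i}$. This operator preserves positivity and $T1=1$. For non-negative $v\in L^2(Y)$ and $v_i=v\mathbf 1_{Y_i}$, inequality \eqref{eq:group} gives
\[
\|v-T^\dagger v\|_2^2=\Big\|\sum_i\Lambda\pi(\varphi_{r_i})v_i\Big\|_2^2=\sum_{i,j}\big\langle\pi\big(\varphi_{r_j}*(\delta_e-\mu)*\varphi_{r_i}\big)v_i,v_j\big\rangle\leqslant\sum_{i,j}\ip{v_i}{v_j}=\norm v_2^2 .
\]
Thus Lemma \ref{lem:doob} applies. The partition and the radii are arbitrary, and $\cM^rh$ is continuous in $r$ at almost every point. We conclude that
\begin{equation}\label{eq:ergmax}
\Big\|\sup_{1\leqslant r<\rho_\infty}\abs{\cM^rh}\Big\|_p\leqslant p'\norm h_p,\qquad h\in L^p(Y),\quad2\leqslant p<\infty .
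\end{equation}

Next we factor $R_s^r$. Writing $s$ as a product of elements of the support of $\mu$ we get $\|(I-\pi(s^{-1}))f\|_2\leqslant C_s\norm{\Lambda f}_2$. So there is a bounded operator $W$ on $L^2(Y)$ which vanishes on $\ker\Lambda$ and satisfies $I-\pi(s^{-1})=W\Lambda$. Let $R_s=W^\dagger$. Then $\Lambda R_s=I-\pi(s)$, and the range of $R_s$ lies in the closure of the range of $\Lambda$. Moreover,
\begin{equation}\label{eq:ergfact}
R_s^rf=\pi(\varphi_r)(I-\pi(s))f=\pi(\varphi_r)\Lambda R_sf=R_sf-\cM^r(R_sf).
\end{equation}

It remains to show that $\cM^rh\to0$ almost everywhere and in $L^2$ for all $h$ in the closure of the range of $\Lambda$. By \eqref{eq:ergmax} with $p=2$ it is enough to consider $h=\Lambda u$ with $u\in L^2\cap L^\infty$. For such $h$,
\[
\cM^rh=\Lambda u-\pi(\varphi_r)(I-\pi(\mu))u=\pi(n_r-\sigma)u,
\]
which tends to $0$ in $L^2$ and in $L^\infty$ by Lemma \ref{lem:group}. Hence $R_s^rf\to R_sf$, and the inequality in Theorem \ref{thm3} follows from \eqref{eq:ergmax} and \eqref{eq:ergfact}.

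\end{document}
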